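\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\phipre}{\varphi_{\mathrm{pre}}}
\newcommand{\phipost}{\varphi_{\mathrm{post}}}

\begin{document}
\title{A Short Self-Contained Completeness Proof for Presburger Stage Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Completeness Proof for Presburger Stage Graphs}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blondin, Esparza, Helfrich, Ku\v{c}era and Meyer that a replicated system satisfies a stable termination property if and only if it has a Presburger stage graph for it. The original proof combines three theorems on vector addition systems: the Presburger definability of mutual reachability, flatness, and the existence of Presburger inductive invariants. We assume none of them. The first two are replaced by one application of Dickson's lemma: whenever the distance from a configuration to a given linear set can be lowered, it can be lowered in a bounded number of steps. The third is proved in full, by a condensed form of Leroux's argument that needs no theory of definable cones.

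\keywords{parameterized verification \and liveness \and Petri nets \and Presburger arithmetic.}
\end{abstract}

\section{Introduction}

In a replicated system, an arbitrary number of identical finite-state agents change their states by interacting in small groups, in an order chosen at random. Population protocols~\cite{AADFP06} are the best-known example. The typical correctness requirement is \emph{stable termination}: from every configuration satisfying a precondition, the system almost surely ends up satisfying one of several postconditions forever.

Blondin, Esparza, Helfrich, Ku\v{c}era and Meyer~\cite{BEHKM20} introduced \emph{Presburger stage graphs} as witnesses of such properties. These are finite acyclic graphs of inductive sets, with ranking functions that certify progress along the edges, all definable in Presburger arithmetic. Their main theorem says that every valid property has such a witness. Its proof uses three substantial results about Petri nets:
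\begin{enumerate}
\item[(a)] mutual reachability and the set of bottom configurations are Presburger~\cite{EGLM17,Ler13b}, which yields the terminal stages;
\item[(b)] if all configurations of one Presburger set can reach another, then they can do so along a bounded language $w_1^*\cdots w_n^*$ (flatness~\cite{Ler13}), which yields the ranking function;
\item[(c)] non-reachability between Presburger sets is witnessed by an inductive Presburger set~\cite{Ler12}, which yields the initial stage.
\end{enumerate}

We show that (a) and (b) are not needed. For a linear set $H$ we use an explicit function that measures the distance to $H$. By Dickson's lemma, a configuration that can lower this distance can do so within a fixed number of steps. So the distance is a ranking function, except on a Presburger set of configurations from which $H$ is unreachable. Given (c), this observation supplies both the terminal stages and the certificate (Sections~\ref{sec:sg} and~\ref{sec:cert}).

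Result (c) is itself difficult, since it implies that Petri net reachability is decidable. We therefore prove it too (Section~\ref{sec:ind}). Overall, we take for granted only the lemmas of Dickson and Higman, Euler's theorem on closed walks, and the fact that the Presburger sets are the semilinear sets.

\paragraph{Related work.}
The work closest to Section~\ref{sec:cert} is that of Jan\v{c}ar and Leroux on home spaces~\cite{JL24}. They show that every semilinear set has an inductive semilinear \emph{non-reachability core}, and the set $J_H$ of our Proposition~\ref{prop:progress} is such a core. Three ideas are theirs: to write a configuration as a sum of periods plus a remainder that one tries to make small, to make cores inductive by means of (c), and to intersect inductive cores. We add the distance function with its uniform step bound, which produces a Presburger certificate together with the core, and the resulting derivation of the theorem of~\cite{BEHKM20}.

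Result (c) is due to Leroux~\cite{Ler10}, and Section~\ref{sec:ind} follows the plan of his later proofs~\cite{Ler11,Ler12}. From them we take the well-quasi-order on executions (which goes back to Jan\v{c}ar~\cite{Jan90}), the pumping vector and the finite graph in Lemma~\ref{lem:pump}, and the back-and-forth induction on dimension. Realizing positive flows by Euler walks is classical~\cite{Kos82}. Rays and interior directions of reachability sets are studied in~\cite{Ler13,GRE23}, and interior vectors are used in the recent forward-only construction of invariants~\cite{BLS26}, which builds on Leroux's geometric description of reachability sets. Our contribution to this part is to shorten it. Leroux shows that certain relations have cones definable over the rationals, that this survives composition, and that closing such a cone and intersecting it with a lattice gives a finitely generated approximation. We read the approximation directly off one system of linear equations over $\N$, and avoid composition by running copies of the net side by side.

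\section{Preliminaries}\label{sec:prelim}

Vectors are compared componentwise, and $|x|$ is the sum of the absolute values of the entries of $x$. We use the following standard facts.
\begin{itemize}
\item The set $\N^d$ is well-quasi-ordered: every infinite sequence has terms $x_i\le x_j$ with $i<j$ (Dickson~\cite{Dic13}). Finite products of well-quasi-orders are well-quasi-orders, and so are finite sequences over a well-quasi-order under subsequence embedding (Higman~\cite{Hig52}). In a well-quasi-order, every set has finitely many elements such that each element lies above one of them.
\item Consequently, a homogeneous linear system has finitely many minimal nonzero solutions over $\N$, and every solution over $\N$ is a sum of these.
\item In a finite strongly connected directed multigraph where every vertex has equal in- and out-degree, each vertex starts a closed walk that uses every edge exactly once (Euler).
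\end{itemize}

\paragraph{Presburger arithmetic.}
A subset of $\N^d$ is \emph{Presburger} if it is first-order definable in $(\N,+,\le)$, and a function is Presburger if its graph is. We write $\sem{\varphi}$ for the set defined by $\varphi$. A \emph{linear set} has the form $b+\N p_1+\dots+\N p_r=b+P\N^r$, where the \emph{base} $b$ and the \emph{periods} $p_i$ (the columns of $P$) belong to $\N^d$. Linear sets always come with a choice of base and periods. The Presburger sets are exactly the finite unions of linear sets~\cite{GS66}.

The \emph{dimension} $\dim X$ of a nonempty set $X\subseteq\N^d$ is the least $k$ such that finitely many affine subspaces of $\Q^d$ of dimension at most $k$ cover $X$. We put $\dim\emptyset=-1$. The dimension of a finite union is the largest dimension of its parts. The dimension of $b+P\N^r$ is the rank of $P$, because $\N^r$ is not covered by finitely many proper affine subspaces of $\Q^r$.

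\subsection{Replicated systems}

A \emph{Petri net} $(Q,T)$ consists of a finite set $Q$ of states and a finite set $T\subseteq\N^Q\times\N^Q$ of transitions. A \emph{configuration} is a vector of $\N^Q$. A transition $t=(x,y)$ has \emph{effect} $\Delta(t)=y-x$, and gives a \emph{step} $c\xrightarrow{t}c+\Delta(t)$ from every $c\ge x$. An \emph{execution} is a finite, possibly empty, sequence of consecutive steps. We write $c\xrightarrow{w}c'$ if there is an execution from $c$ to $c'$ with transition sequence $w$, and $c\reach c'$ if this holds for some $w$. Executions are \emph{monotone}:
\[
c\xrightarrow{w}c' \quad\text{implies}\quad c+e\xrightarrow{w}c'+e \quad\text{for all } e\in\N^Q.
\]
The sets $\post^*(X)$ and $\pre^*(X)$ consist of the configurations reachable from $X$ and of those that can reach $X$. A set $X$ is \emph{inductive} if $\post^*(X)=X$.

A \emph{replicated system} is a Petri net in which $|x|=|y|$ for every transition $(x,y)$, and which contains the silent transitions $(x,x)$ for all $x$ up to some size. Steps then preserve $|c|$, so every configuration can reach a \emph{bottom component}, that is, a nonempty inductive set whose elements can all reach each other.

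\subsection{Stable termination}

A \emph{run} is an infinite sequence of consecutive steps. It is \emph{fair} if, whenever it visits a configuration infinitely often, it takes every step from that configuration infinitely often. A \emph{stable termination property} $\Pi=(\phipre,\{\phipost^1,\dots,\phipost^\ell\})$ consists of Presburger formulas over $Q$. A replicated system \emph{satisfies} $\Pi$ if every fair run from $\sem{\phipre}$ satisfies $\Diamond\bigvee_{i}\Box\phipost^i$, that is, eventually stays within one set $\sem{\phipost^i}$. This is the definition used in~\cite{BEHKM20}, and it amounts to satisfaction with probability~$1$ under a stochastic scheduler. We only need the following routine reformulation, proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:bottom}
A replicated system satisfies $\Pi$ iff every bottom component reachable from $\sem{\phipre}$ is contained in some $\sem{\phipost^i}$.
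\end{lemma}

\section{Stage graphs}\label{sec:sg}

Let $\calP=(Q,T)$ be a replicated system and $\Pi$ a stable termination property. The next two definitions are from~\cite{BEHKM20}.

\begin{definition}[certificate]
Let $X$ be an inductive set and $Y$ a set of configurations. A \emph{Presburger certificate} for $X\leadsto Y$ is a pair $(f,k)$, where $f\colon X\to\N$ is Presburger and $k\in\N$, such that every $c\in X\setminus Y$ has an execution $c\xrightarrow{w}c'$ of length at most $k$ with $f(c')<f(c)$.
\end{definition}

If such a certificate exists, then every $c\in X$ can reach $Y$: a configuration that minimizes $f$ among those reachable from $c$ must lie in $Y$.

\begin{definition}[Presburger stage graph]
A \emph{Presburger stage graph} for $\Pi$ is a finite directed acyclic graph whose nodes, the \emph{stages}, are Presburger sets of configurations, such that:
\begin{enumerate}
\item all stages are inductive;
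\item the stages cover $\sem{\phipre}$;
\item a stage $X$ with successors $X_1,\dots,X_n$, where $n\ge1$, has a Presburger certificate for $X\leadsto X_1\cup\dots\cup X_n$;
\item a stage without successors is contained in some $\sem{\phipost^i}$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Thm.~2]{BEHKM20}}]\label{thm:main}
A replicated system satisfies a stable termination property $\Pi$ iff there is a Presburger stage graph for $\Pi$.
\end{theorem}

We derive the theorem from two propositions. The first is result (c) of the introduction. It is proved in Section~\ref{sec:ind}, which is independent of the rest of the argument. The second is deduced from the first in Section~\ref{sec:cert}.

\begin{proposition}[Leroux]\label{prop:sep}
Let $X,Y$ be Presburger sets of configurations of a Petri net, with $\post^*(X)\cap Y=\emptyset$. Then some inductive Presburger set contains $X$ and is disjoint from $Y$.
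\end{proposition}

\begin{proposition}\label{prop:progress}
For every Presburger set $H$ of configurations of $\calP$, there are an inductive Presburger set $J_H$ disjoint from $H$ and a Presburger certificate for $\N^Q\leadsto H\cup J_H$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:main}]
($\Leftarrow$): Let $B$ be a bottom component reachable from $\sem{\phipre}$. By conditions 1 and 2, some stage meets $B$. Choose such a stage $X$ none of whose successors meets $B$. Since $B$ is inductive, condition 3 shows that $X$ has no successors. Hence $B\subseteq X\subseteq\sem{\phipost^i}$ for some $i$, and Lemma~\ref{lem:bottom} applies.

\smallskip\noindent
($\Rightarrow$): Apply Proposition~\ref{prop:progress} to each $H=\N^Q\setminus\sem{\phipost^i}$, and call the resulting set $S_i$. It is inductive, Presburger, and contained in $\sem{\phipost^i}$. Every configuration can reach $H\cup S_i$, so every bottom component contained in $\sem{\phipost^i}$ meets $S_i$. By Lemma~\ref{lem:bottom}, every configuration reachable from $\sem{\phipre}$ can therefore reach $S=S_1\cup\dots\cup S_\ell$.

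Now apply Proposition~\ref{prop:progress} to $S$, obtaining $J_S$ and a certificate $(f,k)$. No configuration of $J_S$ can reach $S$, so $J_S$ is not reachable from $\sem{\phipre}$. Proposition~\ref{prop:sep} gives an inductive Presburger set $X\supseteq\sem{\phipre}$ disjoint from $J_S$. The restriction of $(f,k)$ to $X$ is then a Presburger certificate for $X\leadsto S$. So $X$, with successors $S_1,\dots,S_\ell$, is a Presburger stage graph.\footnote{Equal sets $S_i$ are identified. If $X$ equals some $S_i$, then $X$ alone is a stage graph.} \qed
\end{proof}

The graph constructed in~\cite{BEHKM20} has the same shape, and its certificate has $k=1$. The theorem does not ask for this, but Appendix~\ref{app:sg} shows that any certificate can be put in that form.

\section{Constructing certificates}\label{sec:cert}

Let $H=b+P\N^r\subseteq\N^Q$ be a linear set. The \emph{distance} from a configuration $c$ to $H$ is
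\[
d(c)=\min\{\,|y-b| \;:\; y\in\N^Q,\ u\in\N^r,\ c=y+Pu\,\}.
\]
This is a Presburger function, it vanishes exactly on $H$, and $d(c)\le|c|+|b|$. By the triangle inequality,
\begin{equation}\label{eq:lip}
d(c+e+Ph)\le d(c)+|e| \qquad\text{for all } e\in\N^Q,\ h\in\N^r.
\end{equation}
An execution from $c$ to $c'$ \emph{lowers} $d$ if $d(c')<d(c)$.

\begin{lemma}\label{lem:descent}
There is a $k\in\N$ such that every configuration that has an execution lowering $d$ has one of length at most $k$.
\end{lemma}

\begin{proof}
Otherwise there are configurations $c_1,c_2,\dots$ whose shortest lowering executions have strictly increasing lengths. Write $c_i=y_i+Pu_i$ with $d(c_i)=|y_i-b|$. By Dickson's lemma there are $i<j$ with
\[
u_i\le u_j,\qquad y_i\le y_j,\qquad \max(b-y_i,0)\le\max(b-y_j,0),
\]
where the maximum is taken componentwise. Put $e=y_j-y_i$ and $h=u_j-u_i$. The last two inequalities force $e(q)=0$ whenever $y_i(q)<b(q)$. Hence $d(c_j)=d(c_i)+|e|$.

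Let $c_i\xrightarrow{w}c'$ be a shortest lowering execution from $c_i$. By monotonicity, $c_j=c_i+e+Ph\xrightarrow{w}c'+e+Ph$, and~\eqref{eq:lip} gives
\[
d(c'+e+Ph)\le d(c')+|e|<d(c_i)+|e|=d(c_j).
\]
So $w$ also lowers $d$ from $c_j$, contradicting the choice of the sequence. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:progress}]
Write $H$ as a union of linear sets $H_1,\dots,H_m$ with distances $d_1,\dots,d_m$, and let $k$ satisfy Lemma~\ref{lem:descent} for all of them. Consider the configurations outside $H_j$ from which no execution of length at most $k$ lowers $d_j$. They form a Presburger set, and by the lemma none of them can reach $H_j$. By Proposition~\ref{prop:sep}, they lie in an inductive Presburger set $J_j$ disjoint from $H_j$. Thus every configuration outside $H_j\cup J_j$ can lower $d_j$ within $k$ steps.

The set $J_H=J_1\cap\dots\cap J_m$ (which is $\N^Q$ if $m=0$) is inductive, Presburger, and disjoint from $H$. Choose $\kappa\ge1$ with $d_j(c)<|c|+\kappa$ for all $j$ and $c$. Put $f(c)=0$ for $c\in J_H$, and otherwise
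\[
f(c)=(m+1-j)(|c|+\kappa)+d_j(c),\qquad\text{where $j$ is least with } c\notin J_j.
\]
As $j$ takes finitely many values, $f$ is Presburger.

Let $c\notin H\cup J_H$, with $j$ as above. Within $k$ steps, $c$ reaches some $c'$ with $d_j(c')<d_j(c)$. We have $|c'|=|c|$, and $c'$ still belongs to the inductive sets $J_1,\dots,J_{j-1}$. If $c'\notin J_j$, then $f(c')<f(c)$ at once. If $c'\in J_j$, then $f(c')<(m+1-j)(|c|+\kappa)\le f(c)$ by the choice of $\kappa$. \qed
\end{proof}

\begin{example}
Take states $p,q$ and the single non-silent transition $p\,q\mapsto q\,q$, and let $H$ be the set of configurations with no agent in $p$. Then $d(c)=c(p)$ and $k=1$. The configurations outside $H$ that cannot lower $d$ are those with $c(p)>0$ and $c(q)=0$. This set is already inductive, so it can serve as $J_H$.
\end{example}

\section{Constructing inductive sets}\label{sec:ind}

It remains to prove Proposition~\ref{prop:sep}. In this section $(Q,T)$ is an arbitrary Petri net. We overapproximate reachability sets by linear sets that are tight in the following sense.

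\begin{definition}[filling]
An \emph{interior direction} of $L=b+\N p_1+\dots+\N p_r$ is a vector $n_1p_1+\dots+n_rp_r$ with integers $n_i\ge1$. A set $R$ \emph{fills} $L$ if, for every $x\in L$ and every interior direction $v$, we have $x+nv\in R$ for all sufficiently large $n\in\N$.
\end{definition}

For instance, $\{(x,y)\in\N^2: y\le x^2\}$ fills $\N(1,0)+\N(0,1)$. We show that reachability sets are covered by finitely many linear sets that they fill (Lemmas~\ref{lem:pump} and~\ref{lem:cover}), and that linear sets filled by disjoint sets have a small intersection (Lemma~\ref{lem:dim}).

\subsection{Pumping around one configuration}

\begin{lemma}\label{lem:pump}
Let $c$ be a configuration and let $A,B\in\N^{Q\times r}$ be matrices. The set
$M=\{\lambda\in\N^r : c+A\lambda\reach c+B\lambda\}$
is contained in a linear set that it fills.
\end{lemma}

\begin{proof}
Coordinates that vanish on all of $M$ can be deleted, so assume there are none. For $x,y\in\N^Q$, write $x\Rightarrow y$ if $c+x\reach c+y$. This relation is reflexive and transitive. By monotonicity, $x\Rightarrow y$ and $x'\Rightarrow y'$ imply $x+x'\Rightarrow y+y'$. A \emph{$\lambda$-execution} is an execution from $c+A\lambda$ to $c+B\lambda$. A configuration or a step is \emph{useful} if it occurs in a $\lambda$-execution for some $\lambda$.

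\smallskip\noindent\emph{Step 1: a pumping vector.}
The set
\[
Z=\{z\in\N^Q : A\lambda\Rightarrow z\Rightarrow B\lambda \text{ for some }\lambda\in\N^r\}
\]
contains $0$ and is closed under addition. Fix $z\in Z$ with the largest support, fix $\gamma\in M$ with $A\gamma\Rightarrow z\Rightarrow B\gamma$, and let $K=\{q\in Q: z(q)=0\}$. All vectors of $Z$ vanish on $K$. In particular, so do $A\lambda$ and $B\lambda$ for every $\lambda\in M$.

We claim that the useful configurations have only finitely many restrictions to $K$. Otherwise, Dickson's lemma gives useful configurations $e$ and $e+\delta$, where $\delta\ge0$ does not vanish on $K$. Say that $e$ occurs in a $\lambda$-execution and $e+\delta$ in a $\mu$-execution. Using each half of each execution once, we get
\begin{align*}
c+A\mu+A\lambda &\reach e+\delta+A\lambda \reach c+(B\lambda+\delta+A\lambda)\\
&\reach e+\delta+B\lambda \reach c+B\mu+B\lambda .
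\end{align*}
So $B\lambda+\delta+A\lambda$ belongs to $Z$ but does not vanish on $K$, a contradiction.

\smallskip\noindent\emph{Step 2: the linear set.}
Let $G$ be the finite graph whose vertices are the restrictions $e|_K$ of the useful configurations, with an edge $(e|_K,t,e'|_K)$ for every useful step $e\xrightarrow{t}e'$. Every $\lambda$-execution induces a closed walk of $G$ starting at $c|_K$. Hence $G$ is strongly connected. Consider the following homogeneous linear system over $\N$, whose unknowns are $\lambda\in\N^r$ and a number $\phi(\varepsilon)$ for each edge $\varepsilon$:
\begin{enumerate}
\item[(i)] at each vertex, $\phi$ has the same sum over incoming and over outgoing edges;
\item[(ii)] $A\lambda+\sum_\varepsilon\phi(\varepsilon)\Delta(t_\varepsilon)=B\lambda$, where $t_\varepsilon$ is the transition of $\varepsilon$.
\end{enumerate}
Counting the edges used by a $\lambda$-execution gives a solution $(\lambda,\phi)$. So every unknown is nonzero in some solution, and hence in some minimal nonzero solution. Let $L$ be the linear set with base $0$ whose periods are the $\lambda$-parts of the minimal nonzero solutions. Then $L$ is the set of $\lambda$-parts of all solutions, so $M\subseteq L$. Moreover, every interior direction of $L$ is the $\lambda$-part of a \emph{positive} solution, meaning one with all entries at least $1$.

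\smallskip\noindent\emph{Step 3: realizing positive solutions.}
Let $(\lambda,\phi)$ be a positive solution. By (i) and Euler's theorem, $G$ has a closed walk from $c|_K$ that uses each edge $\varepsilon$ exactly $\phi(\varepsilon)$ times. Its transition sequence can be executed from $c+mz$ for all large $m$. Indeed, on $K$ the configurations follow the walk, whose edges come from actual steps, and outside $K$ they have at least $m$ agents per state to start with. By (ii), the total effect is $B\lambda-A\lambda$. Hence, for all large $m$,
\begin{equation}\label{eq:loop}
mz+A\lambda\Rightarrow mz+B\lambda .
\end{equation}
For fixed $m$, the vectors satisfying~\eqref{eq:loop} are closed under addition, since for two of them $mz+A\lambda+A\mu\Rightarrow mz+B\lambda+A\mu\Rightarrow mz+B\lambda+B\mu$. Further, \eqref{eq:loop} implies $m\gamma+\lambda\in M$, since
\[
A(m\gamma+\lambda)\Rightarrow mz+A\lambda\Rightarrow mz+B\lambda\Rightarrow B(m\gamma+\lambda).
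\]

\noindent\emph{Step 4: $M$ fills $L$.}
Let $x\in L$ and let $v$ be an interior direction. Both $x$ and $\gamma$ are $\lambda$-parts of solutions, and $v$ is the $\lambda$-part of a positive solution. So, for a large enough $N\in\N$, each of $v$, $x+v$ and $Nv-\gamma$ is the $\lambda$-part of a positive solution. Choose $m$ such that all three satisfy~\eqref{eq:loop}. By Step 3, for every $n\in\N$ the set $M$ contains
\[
m\gamma+m(Nv-\gamma)+(x+v)+nv \;=\; x+(mN+1+n)\,v .
\]
This is what filling requires. \qed
\end{proof}

\subsection{Overapproximating reachability sets}

\begin{lemma}\label{lem:cover}
Let $X$ and $D$ be Presburger sets of configurations. Then $\post^*(X)\cap D$ is covered by finitely many linear subsets of $D$, each filled by $\post^*(X)$. The same holds with $\pre^*$ in place of $\post^*$.
\end{lemma}

\begin{proof}
The second claim is the first one for the net with all transitions reversed. For the first, we may assume that $X=a+P\N^r$ and $D=b+P'\N^s$ are linear.

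A \emph{witness} is a triple $(\alpha,\beta,\rho)$, where $\alpha\in\N^r$, $\beta\in\N^s$, and $\rho$ is an execution from $a+P\alpha$ to $b+P'\beta$. Say that one step lies below another if both use the same transition and their source configurations are related by $\le$. Order witnesses componentwise, comparing executions by subsequence embedding of their steps. By the lemmas of Dickson and Higman, there are finitely many witnesses such that every witness lies above one of them. It therefore suffices to fix one witness, with execution $c_0\xrightarrow{t_1}c_1\cdots\xrightarrow{t_n}c_n$, and to cover the last configurations of all witnesses above it by one suitable linear set.

The execution of a witness above the fixed one has the form
\begin{equation}\label{eq:above}
c_0+v_0\reach c_0+v_1\xrightarrow{t_1}c_1+v_1\reach\cdots\xrightarrow{t_n}c_n+v_n\reach c_n+v_{n+1},
\end{equation}
where $v_1,\dots,v_n\in\N^Q$, and where $v_0=P\alpha$ and $v_{n+1}=P'\beta$ for some $\alpha\in\N^r$ and $\beta\in\N^s$. Let $M$ be the set of all vectors $\lambda=(\alpha,v_1,\dots,v_n,\beta)$ such that, with $v_0=P\alpha$ and $v_{n+1}=P'\beta$,
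\[
c_i+v_i\reach c_i+v_{i+1}\qquad\text{for all } 0\le i\le n.
\]
Put $\pi(\lambda)=c_n+P'\beta$, and note that $\pi$ takes all its values in $D$. The configurations to be covered belong to $\pi(M)$. Also $\pi(M)\subseteq\post^*(X)$, since every $\lambda\in M$ gives an execution~\eqref{eq:above}, and $c_0+v_0\in X$.

The set $M$ has the form treated in Lemma~\ref{lem:pump}: take the disjoint union of $n+1$ copies of the net, with
\[
c=(c_0,\dots,c_n),\qquad A\lambda=(v_0,\dots,v_n),\qquad B\lambda=(v_1,\dots,v_{n+1}).
\]
So $M$ is contained in a linear set $L$ that it fills. The image $\pi(L)$ is a linear subset of $D$, whose periods are the images of those of $L$ under the linear part of $\pi$. Its points and interior directions lift to points and interior directions of $L$. Hence $\pi(L)$ contains $\pi(M)$ and is filled by it, and so it is also filled by $\post^*(X)$. \qed
\end{proof}

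\subsection{Separating two sets}

\begin{lemma}\label{lem:dim}
If linear sets $L,L'$ of dimension at most $k$ are filled by disjoint sets $R,R'$, respectively, then $\dim(L\cap L')<k$.
\end{lemma}

\begin{proof}
Otherwise the Presburger set $L\cap L'$ contains a linear set $x+\N q_1+\dots+\N q_s$ of dimension $k$. Put $q=q_1+\dots+q_s$. We claim that a positive multiple of $q$ is an interior direction of $L=b+P\N^r$.

Fix $j$, and write $x+nq_j=b+Pu_n$ for every $n\in\N$. By Dickson's lemma, $u_m\le u_n$ for some $m<n$, and then $(n-m)q_j=P(u_n-u_m)$. So every $q_j$ is a nonnegative rational combination of the periods of $L$. As the $q_j$ have rank $k\ge\dim L$, they span the same space as these periods. Let $p$ be the sum of the periods. For large $N\in\N$, the vector $Nq-p$ is a nonnegative rational combination of the $q_j$, and hence of the periods. So $Nq$ is a rational combination of the periods with all coefficients at least $1$. Clearing denominators proves the claim.

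The same applies to $L'$, so some multiple $v$ of $q$ is an interior direction of both sets. Then $x+nv\in R\cap R'$ for large $n$, a contradiction. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sep}]
We use induction on the dimension of $D=\N^Q\setminus(X\cup Y)$. If $D$ is empty, then $X$ is inductive, because no step leads from $X$ to $Y$.

Otherwise, use Lemma~\ref{lem:cover} to cover $\post^*(X)\cap D$ by linear sets $L_i\subseteq D$ filled by $\post^*(X)$. Put
\[
D_1=\textstyle\bigcup_i L_i,\qquad Y'=Y\cup(D\setminus D_1).
\]
Then $Y'$ is not reachable from $X$. Use the lemma again to cover $\pre^*(Y')\cap D_1$ by linear sets $L'_j\subseteq D_1$ filled by $\pre^*(Y')$. Put
\[
D_2=\textstyle\bigcup_j L'_j,\qquad X'=X\cup(D_1\setminus D_2).
\]
Then $Y'$ is not reachable from $X'$. Both sets are Presburger, and the complement of their union is $D_2=\bigcup_{i,j}(L_i\cap L'_j)$. Since $\post^*(X)$ and $\pre^*(Y')$ are disjoint, Lemma~\ref{lem:dim} gives $\dim D_2<\dim D$. By the induction hypothesis, some inductive Presburger set contains $X'\supseteq X$ and is disjoint from $Y'\supseteq Y$. \qed
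\end{proof}

\section{Conclusion and further work}

We have proved that Presburger stage graphs are sound and complete, starting from textbook facts. The only structural theorem about Petri nets on the way is separation by inductive Presburger sets, which follows from one pumping lemma. Neither flatness nor a description of the bottom configurations is required, and the ranking function is assembled from explicit distances to linear sets.

The proof gives no bound on the size of the stage graph. It would be interesting to find out whether distances to linear sets are useful templates for tools that construct stage graphs, in cases where linear ranking functions fail.

\appendix
\section{Appendix}

\subsection{Missing proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[of Lemma~\ref{lem:bottom}]
A fair run visits finitely many configurations. Those that it visits infinitely often can all reach each other, and by fairness they form an inductive set. So they form a bottom component $B$, in which the run eventually stays. The run satisfies $\Diamond\bigvee_i\Box\phipost^i$ iff $B\subseteq\sem{\phipost^i}$ for some $i$.

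Conversely, every bottom component $B$ reachable from a configuration $c$ arises in this way from a fair run starting at $c$. Go from $c$ to $B$, and then repeat forever a closed execution that contains every step of $B$. This execution is nonempty because of the silent transitions. \qed
\end{proof}

\subsection{Missing proofs for Section~\ref{sec:sg}}\label{app:sg}

\begin{proposition}
If $X\leadsto Y$ has a Presburger certificate $(f,k)$, then it has one of the form $(g,1)$.
\end{proposition}

\begin{proof}
Write $|w|$ for the length of $w$. For $c\in X$, let
\[
g(c)=\min\{\,|w|+(k+1)f(c') \;:\; c\xrightarrow{w}c',\ |w|\le k\,\}.
\]
This function is Presburger, as only finitely many words $w$ are involved. If $c\notin Y$, then an execution of length at most $k$ that lowers $f$ gives a smaller value than the empty one. So the minimum is attained by a nonempty execution, and the first step of that execution lowers $g$. \qed
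\end{proof}

\end{document}
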